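\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\((\roman*)\)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Ew{\mathcal{E}^{(\omega)}}
\newcommand\Dw{\mathcal{D}^{(\omega)}}
\DeclareMathOperator{\csn}{csn}
\DeclareMathOperator{\supp}{supp}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\begin{document}

\title[Smooth and ultradifferentiable vectors via Fourier series]{A short proof of quasinormability and property \((\Omega)\) for spaces of smooth and ultradifferentiable vectors}
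\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debrouwere, Huttener, and Vindas showed that quasinormability and the property \((\Omega)\) pass from a space \(E\) to the spaces of smooth and of Beurling ultradifferentiable vectors of a Lie group representation on \(E\).
We prove these four statements, in their full generality, by one elementary argument.
A Fourier expansion of the orbits shows that the spaces in question are complemented in spaces of rapidly decreasing \(E\)-valued sequences, where both properties follow by truncation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of the main results of \cite{DHV}.
They concern two linear topological properties of the spaces \(E^\infty\) and \(E^{(\omega)}\) of smooth and ultradifferentiable vectors of a representation of a real Lie group \(G\) on a locally convex space \(E\).

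Grothendieck's quasinormability \cite{Grothendieck} asks that a small zero neighborhood can be approximated uniformly by bounded sets.
The property \((\Omega)\) of Vogt and Wagner \cite{VW} adds a polynomial rate to this approximation; see \cite{MV} for the role of both notions in lifting and splitting theorems.
Debrouwere \cite{Debrouwere} treated the quasinormability of \(E^\infty\) for \(G=\R^n\).
The general result is due to Debrouwere, Huttener, and Vindas.

\begin{theorem}[{\cite[Theorems 1.1, 6.1, and 6.4]{DHV}}]\label{thm:main}
Let \(\pi\) be a continuous and locally equicontinuous representation of a Lie group \(G\) on a sequentially complete locally convex Hausdorff space \(E\), and let \(\omega\) be a weight function.
\begin{enumerate}
\item If \(E\) is quasinormable, then so are \(E^\infty\) and \(E^{(\omega)}\).
\item If \(E\) is a Fr\'echet space satisfying \((\Omega)\), then so are \(E^\infty\) and \(E^{(\omega)}\).
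\end{enumerate}
\end{theorem}

On a Fr\'echet space, local equicontinuity follows from continuity by the Banach--Steinhaus theorem.
Our proof also covers the discontinuous representations admitted in \cite[Remarks 6.2 and 6.8]{DHV}; see Remark \ref{rem:discontinuous}.

In \cite{DHV}, three of the four statements are obtained from approximate identities and a comparison of the seminorms defined by different frames on \(G\).
The property \((\Omega)\) for \(E^{(\omega)}\) is considerably harder there.
It requires a parametrix for an ultradifferential operator, its transfer to \(G\) by the technique of Dixmier and Malliavin, a quantitative approximation of test functions, and the Mittag-Leffler theorem.
We replace all of this by the following structural fact.

\begin{theorem}\label{thm:complemented}
Let \(\pi\), \(E\), and \(\omega\) be as in Theorem \ref{thm:main} and let \(n=\dim G\).
Then \(E^{(\omega)}\) is isomorphic to a complemented subspace of
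\[
\Lambda_\omega(E)=\Big\{c\in E^{\Z^n} \Bigm| \big(e^{\lambda\omega(\abs{k}_\infty)}c_k\big)_{k\in\Z^n}\text{ is bounded in \(E\) for all }\lambda>0\Big\}.
\]
The same holds for \(E^\infty\), with \(\omega(t)=\log^+t=\max\{0,\log t\}\).
\end{theorem}

The idea is simple.
Near the identity, the orbit of a vector \(v\) is given by a Fourier series in local coordinates \(\phi\), say \(\pi(y)v=\sum_k e^{ik\cdot\phi(y)}a_k\).
Apply \(\pi(y^{-1})\) and average over \(y\) against one fixed bump function \(\chi\).
This gives
\[
v=\sum_{k\in\Z^n}\int_G\chi(y)e^{ik\cdot\phi(y)}\pi(y^{-1})a_k\,d\rho(y),
\]
with \(\rho\) a right Haar measure.
The terms on the right are G\aa rding vectors, so they are regular whatever the coefficients \(a_k\in E\) are.
We may therefore approximate the coefficients one by one in \(E\) and discard the high frequencies.

The ingredients have well-known sources.
Smoothing by integration goes back to G\aa rding \cite{Garding}.
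Recovering a smooth vector from its localized orbit is a familiar device in the homological theory of smooth representations; see Blanc \cite{Blanc} and Meyer \cite{Meyer}.
The comparison of function spaces with sequence spaces follows the tradition of Vogt \cite{Vogt}.
Closest to Theorem \ref{thm:complemented} are the sequence space representations of Debrouwere and Neyt \cite{DN} for certain invariant function spaces on \(\R^n\), and the Peter--Weyl expansions used in \cite{DHV2} for compact groups.
Truncation of scalar Fourier series already occurs in \cite[Lemma 6.6]{DHV}.
What is different here is that the expansion is applied to the orbit itself, on an arbitrary Lie group, and is combined with the averaging above.

Section \ref{sec:functions} proves the few standard estimates that we need.
Theorem \ref{thm:complemented} is shown in Section \ref{sec:vectors} and Theorem \ref{thm:main} in Section \ref{sec:main}.
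Apart from textbook material, we use only the existence of ultradifferentiable bump functions.

\section{Vector-valued smooth and ultradifferentiable functions}\label{sec:functions}

Throughout, \(E\) is a complex, sequentially complete, locally convex Hausdorff space, \(\csn(E)\) is the set of its continuous seminorms, and \(\N=\{0,1,\dots\}\).
Continuous \(E\)-valued functions can be integrated over compact subsets of a manifold.

\subsection{Weight functions}
As in \cite{BMT,DHV}, a \emph{weight function} is a continuous non-decreasing function \(\omega\colon[0,\infty)\to[0,\infty)\) that vanishes on \([0,1]\) and satisfies
\begin{alignat*}{2}
&(\alpha)\ \ \omega(2t)=O(\omega(t)),\qquad\qquad &&(\beta)\ \ \int_1^\infty \omega(t)t^{-2}\,dt<\infty,\\
&(\gamma)\ \ \log t=o(\omega(t)), &&(\delta)\ \ \varphi(u)=\omega(e^u)\text{ is convex on }[0,\infty).
\end{alignat*}
To include the smooth case, \emph{from now on \(\omega\) is either a weight function or \(\log^+\)}.
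In both cases \((\alpha)\) and \((\delta)\) hold, and there is \(C_0\geq1\) such that
\begin{equation}\label{eq:growth}
\omega(t)=o(t)\qquad\text{and}\qquad 1+t\leq C_0e^{\omega(t)},\quad t\geq0.
\end{equation}
For \(\lambda>0\) and \(j\in\N\), put
\[
M_\lambda(j)=\sup_{s\geq1}s^je^{-\lambda\omega(s)}\in[1,\infty].
\]
For a weight function, this is the usual quantity \(\exp(\frac1h\varphi^*(hj))\), where \(h=1/\lambda\) and \(\varphi^*\) is the Young conjugate of \(\varphi\).
For \(\omega=\log^+\), it equals \(1\) if \(j\leq\lambda\) and \(\infty\) otherwise.
We set \(a/\infty=0\), and an upper bound containing an infinite factor \(M_\lambda(j)\) is read as \(\infty\).

\begin{lemma}\label{lem:M}
Let \(\lambda>0\).
\begin{enumerate}
\item\label{M1} \(t^{j-i}M_\lambda(i)\leq e^{\lambda\omega(t)}M_\lambda(j)\) for all \(t\geq0\) and \(0\leq i\leq j\).
\item\label{M2} For each \(A\geq1\) there are \(\mu,C>0\) such that \(A^jM_\mu(j)\leq CM_\lambda(j)\) for all \(j\in\N\).
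\item\label{M3} For each \(t\geq1\) there is \(j\in\N\) such that \(M_\lambda(j)\leq t^{j+1}e^{-\lambda\omega(t)}\).
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{M1} For \(s\geq1\) and \(u=\max\{s,t\}\), we have \(t^{j-i}s^i\leq u^j\) and \(\omega(u)\leq\omega(s)+\omega(t)\).

\ref{M2} By \((\alpha)\), there are \(\mu,C>0\) with \(e^{-\mu\omega(s)}\leq Ce^{-\lambda\omega(As)}\) for all \(s\geq1\).
Multiply by \((As)^j\) and take the supremum.

\ref{M3} Let \(a\geq0\) be the right derivative of the convex function \(\lambda\varphi\) at \(\log t\).
Then \(s^ae^{-\lambda\omega(s)}\leq t^ae^{-\lambda\omega(t)}\) for all \(s\geq1\), and \(j=\lfloor a\rfloor\) works.
\end{proof}

\subsection{The function spaces}
For \(O\subseteq\R^d\) open, \(\Ew(O;E)\) is the space of all \(f\in C^\infty(O;E)\) for which the seminorms
\[
p_{K,\lambda}(f)=\sup_{x\in K}\sup_{\alpha\in\N^d}\frac{p(\partial^\alpha f(x))}{M_\lambda(\abs{\alpha})},\qquad p\in\csn(E),\ K\subseteq O\text{ compact},\ \lambda>0,
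\]
are finite.
On a real analytic manifold \(Y\), we define \(\Ew(Y;E)\) and its topology by the seminorms \(p_{K,\lambda}(f\circ\Psi)\), where \(\Psi\colon O\to Y\) runs over the inverses of all analytic charts.
These spaces are sequentially complete.
For \(\omega=\log^+\), we obtain \(C^\infty(Y;E)\) with its usual topology.

If \(E=\C\), we omit \(E\) and write \(\norm{\,\cdot\,}_{K,\lambda}\).
For \(L\subseteq Y\) compact, \(\Dw_L\) is the subspace of \(\Ew(Y)\) of functions supported in \(L\).
Condition \((\beta)\) guarantees that every ball in \(\R^d\) contains the support of a non-zero, non-negative function in \(\Ew(\R^d)\) \cite{BMT}.

The next lemma is standard; its proof is that of \cite[Proposition 8.4.1]{Hormander}, adapted to our seminorms.

\begin{lemma}\label{lem:comp}
Let \(\Phi\colon Y\to Y'\) be a real analytic mapping between real analytic manifolds.
Then \(f\mapsto f\circ\Phi\) maps \(\Ew(Y';E)\) continuously into \(\Ew(Y;E)\).
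\end{lemma}
\begin{proof}
After splitting compact sets into finitely many small ones, we may assume that \(Y\) and \(Y'\) are open subsets of Euclidean spaces.
Let \(K\subseteq Y\) be compact and \(\lambda>0\).
There is \(r\in(0,1]\) such that, for every \(x\in K\), the mapping \(\Phi\) extends holomorphically to a neighborhood of the closed polydisc \(D_x\) with center \(x\) and radius \(r\), and \(\sum_l\abs{\Phi_l(z)-\Phi_l(x)}\leq1\) on \(D_x\).
Choose \(\mu\) as in Lemma \ref{lem:M}\ref{M2} for \(A=2/r\).

Let \(x\in K\) and \(\abs{\alpha}=j\), and let \(T\) be the Taylor polynomial of \(f\) of order \(j\) at \(\Phi(x)\).
By the chain rule, \(\partial^\alpha(f\circ\Phi)(x)=\partial^\alpha(T\circ\Phi)(x)\).
By the multinomial formula,
\[
p(T(\Phi(z)))\leq p_{\Phi(K),\mu}(f)\sum_{i=0}^j\frac{M_\mu(i)}{i!},\qquad z\in D_x.
\]
Cauchy's inequality, the bound \(\alpha!/i!\leq j^{j-i}\), and Lemma \ref{lem:M}\ref{M1} with \(t=j\) now give
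\[
p(\partial^\alpha(f\circ\Phi)(x))\leq r^{-j}(j+1)e^{\mu\omega(j)}M_\mu(j)\,p_{\Phi(K),\mu}(f).
\]
Since \((j+1)e^{\mu\omega(j)}=O(2^j)\) by \eqref{eq:growth}, the choice of \(\mu\) yields \(p_{K,\lambda}(f\circ\Phi)\leq Cp_{\Phi(K),\mu}(f)\) with \(C\) independent of \(f\).
\end{proof}

\subsection{Fourier coefficients}
For \(k\in\Z^n\), we write
\[
e_k(t)=e^{ik\cdot t},\qquad \abs{k}_\infty=\max_l\abs{k_l},\qquad w_k=e^{\omega(\abs{k}_\infty)}\geq1.
\]
By \eqref{eq:growth}, \(\sum_kw_k^{-n-1}<\infty\).
We give \(\Lambda_\omega(E)\) the topology defined by the seminorms
\[
p_\lambda(c)=\sup_{k\in\Z^n}w_k^\lambda\,p(c_k),\qquad p\in\csn(E),\ \lambda>0.
\]
It is a Fr\'echet space if \(E\) is one.
Let \(Q=[0,2\pi]^n\) and, for a continuous \(2\pi\Z^n\)-periodic function \(f\), let \(\widehat f(k)=\abs{Q}^{-1}\int_Qf(t)e_{-k}(t)\,dt\).

\begin{lemma}\label{lem:fourier}
Let \(\lambda>0\).
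\begin{enumerate}
\item\label{F1} If \(f\in\Ew(\R^n;E)\) is \(2\pi\Z^n\)-periodic, then \(p_\lambda(\widehat f\,)\leq C_0\,p_{Q,\lambda+1}(f)\) for all \(p\in\csn(E)\).
\item\label{F2} If \(\eta\in\Ew(\R^n)\) and \(K\subseteq\R^n\) is compact, there are \(\mu,C>0\) such that \(\norm{\eta e_k}_{K,\lambda}\leq Cw_k^\mu\) for all \(k\in\Z^n\).
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{F1} The bound for \(k=0\) is clear.
If \(t=\abs{k}_\infty\geq1\), integrate by parts \(j\) times in a variable \(l\) with \(\abs{k_l}=t\).
This gives \(t^jp(\widehat f(k))\leq M_{\lambda+1}(j)\,p_{Q,\lambda+1}(f)\).
With \(j\) as in Lemma \ref{lem:M}\ref{M3} for \(\lambda+1\), we get \(p(\widehat f(k))\leq t\,w_k^{-\lambda-1}p_{Q,\lambda+1}(f)\), and \(t\leq C_0w_k\).

\ref{F2} For \(\abs{\alpha}=j\), the Leibniz rule and Lemma \ref{lem:M}\ref{M1} show that, on \(K\),
\[
\abs{\partial^\alpha(\eta e_k)}\leq\norm{\eta}_{K,\mu}\sum_{i=0}^j\binom ji\abs{k}_\infty^{j-i}M_\mu(i)\leq\norm{\eta}_{K,\mu}\,2^jM_\mu(j)\,w_k^\mu.
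\]
Choose \(\mu\) as in Lemma \ref{lem:M}\ref{M2} for \(A=2\).
\end{proof}

\section{Expansions of smooth and ultradifferentiable vectors}\label{sec:vectors}

Let \(G\) be a real Lie group of dimension \(n\), with its real analytic structure, identity element \(e\), and a right Haar measure \(\rho\).
A \emph{representation} \(\pi\) is a homomorphism from \(G\) to the group of topological automorphisms of \(E\).
We write \(\gamma_v(x)=\pi(x)v\), and \(E^0\) for the space of those \(v\) for which \(\gamma_v\) is continuous.
One calls \(\pi\) \emph{continuous} if \(E^0=E\), and \emph{locally equicontinuous} if it maps compact subsets of \(G\) to equicontinuous sets.

The space
\[
E^{(\omega)}=\{v\in E\mid\gamma_v\in\Ew(G;E)\}
\]
carries the topology induced by \(v\mapsto\gamma_v\).
For \(\omega=\log^+\), it is \(E^\infty\).
It is sequentially complete, because the orbits form the closed subspace of \(\Ew(G;E)\) given by the equations \(f(x)=\pi(x)f(e)\), \(x\in G\).

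For \(\chi\in C_c(G)\) and \(v\in E^0\), set
\begin{equation}\label{eq:Pi}
\Pi(\chi)v=\int_G\chi(y)\pi(y^{-1})v\,d\rho(y).
\end{equation}
The only property of \(\pi\) that we shall use is the following one.
\begin{enumerate}[label=\textup{(R)}]
\item\label{R} For every compact \(L\subseteq G\), there is a jointly continuous bilinear mapping
\[
\Dw_L\times E\to E^{(\omega)},\quad(\chi,v)\mapsto\Pi(\chi)v,
\]
which is given by \eqref{eq:Pi} for \(v\in E^0\).
\end{enumerate}

\begin{lemma}\label{lem:garding}
Every continuous and locally equicontinuous representation satisfies \ref{R}.
\end{lemma}
\begin{proof}
Let \(\chi\in\Dw_L\) and \(v\in E\).
The right invariance of \(\rho\) gives
\[
\gamma_{\Pi(\chi)v}(x)=\int_G\chi(yx)\pi(y^{-1})v\,d\rho(y).
\]
Let \(\Psi\colon O\to G\) be the inverse of an analytic chart, let \(K\subseteq O\) be compact, and put \(N=L\Psi(K)^{-1}\).
Differentiating under the integral sign, we see that \(\gamma_{\Pi(\chi)v}\) is smooth and
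\[
p_{K,\lambda}(\gamma_{\Pi(\chi)v}\circ\Psi)\leq\rho(N)\,\sup_{y\in N}\norm{\chi(y\Psi(\,\cdot\,))}_{K,\lambda}\,\sup_{y\in N}p(\pi(y^{-1})v).
\]
The second supremum is a continuous seminorm in \(v\), by local equicontinuity.
The first is a continuous seminorm in \(\chi\): apply Lemma \ref{lem:comp} to the mapping \(G\times O\to G\), \((y,t)\mapsto y\Psi(t)\), and cover \(N\) by finitely many compact subsets of chart domains.
\end{proof}

Together with Lemma \ref{lem:garding}, the following result proves Theorem \ref{thm:complemented}.

\begin{proposition}\label{prop:retract}
If \(\pi\) satisfies \ref{R}, there are continuous linear mappings
\[
a\colon E^{(\omega)}\to\Lambda_\omega(E)\qquad\text{and}\qquad S\colon\Lambda_\omega(E)\to E^{(\omega)}
\]
such that \(S\circ a\) is the identity.
\end{proposition}
\begin{proof}
\emph{The mapping \(a\).}
Take a basis \(X_1,\dots,X_n\) of the Lie algebra of \(G\) and set
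\[
\Phi\colon\R^n\to G,\qquad\Phi(t)=\exp\big((\sin t_1)X_1+\dots+(\sin t_n)X_n\big).
\]
This mapping is real analytic and \(2\pi\Z^n\)-periodic.
Define \(a(v)=(a_k(v))_{k\in\Z^n}\) as the sequence of Fourier coefficients of \(\gamma_v\circ\Phi\).
By Lemmas \ref{lem:comp} and \ref{lem:fourier}\ref{F1}, \(a\) maps \(E^{(\omega)}\) continuously into \(\Lambda_\omega(E)\).
Note that
\begin{equation}\label{eq:translate}
\pi(x)a_k(v)=\frac1{\abs{Q}}\int_Q\gamma_v(x\Phi(t))e_{-k}(t)\,dt,\qquad x\in G.
\end{equation}
In particular, \(a_k(v)\in E^0\).

\emph{The mapping \(S\).}
The differential of \(\Phi\) at \(0\) is invertible, so there is an analytic chart \(\phi\colon U\to\R^n\) around \(e\) with \(\Phi(\phi(y))=y\) for \(y\in U\).
Pick a non-zero \(\eta\geq0\) in \(\Ew(\R^n)\) with compact support in \(\phi(U)\), and let \(L=\phi^{-1}(\supp\eta)\).
Put \(\chi_k=(\eta e_k)\circ\phi\) on \(U\) and \(\chi_k=0\) outside \(L\).
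We normalize \(\eta\) so that \(\int_G\chi_0\,d\rho=1\).

By Lemmas \ref{lem:comp} and \ref{lem:fourier}\ref{F2}, \(\chi_k\in\Dw_L\), and every continuous seminorm of \(\chi_k\) is bounded by a constant times a power of \(w_k\).
Hence, by \ref{R}, for each \(P\in\csn(E^{(\omega)})\) there are \(q\in\csn(E)\) and \(\mu>0\) such that \(P(\Pi(\chi_k)u)\leq w_k^\mu q(u)\) for all \(u\in E\) and \(k\in\Z^n\).
It follows that
\[
\sum_{k}P(\Pi(\chi_k)c_k)\leq q_{\mu+n+1}(c)\sum_kw_k^{-n-1},\qquad c\in\Lambda_\omega(E).
\]
Thus \(S(c)=\sum_k\Pi(\chi_k)c_k\) converges in \(E^{(\omega)}\) and defines a continuous linear mapping.

\emph{The identity.}
Let \(v\in E^{(\omega)}\) and \(v'\in E'\).
The function \(F(y,t)=\langle v',\gamma_v(y^{-1}\Phi(t))\rangle\) is smooth on \(G\times\R^n\) and periodic in \(t\).
Its Fourier series in \(t\) therefore converges to it absolutely and uniformly on \(L\times\R^n\).
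By \eqref{eq:translate}, the coefficients are \(\langle v',\pi(y^{-1})a_k(v)\rangle\).
Taking \(t=\phi(y)\), we find
\[
\sum_ke_k(\phi(y))\langle v',\pi(y^{-1})a_k(v)\rangle=F(y,\phi(y))=\langle v',v\rangle,
\]
uniformly for \(y\in L\).
Multiply by \(\chi_0(y)\) and integrate to get \(\langle v',S(a(v))\rangle=\langle v',v\rangle\).
As \(v'\) was arbitrary, \(S(a(v))=v\).
\end{proof}

\section{Main results}\label{sec:main}

For a seminorm \(p\), let \(V_p\) denote its closed unit ball.
Recall that a locally convex space \(F\) is \emph{quasinormable} if
\[
\forall p\in\csn(F)\ \exists q\in\csn(F)\ \forall\varepsilon\in(0,1]\ \exists B\subseteq F\text{ bounded}\colon\ V_q\subseteq\varepsilon V_p+B.
\]
A Fr\'echet space \(F\) satisfies \((\Omega)\) if
\[
\forall p\in\csn(F)\ \exists q\in\csn(F)\ \forall r\in\csn(F)\ \exists C,s>0\ \forall\varepsilon\in(0,1]\colon\ V_q\subseteq\varepsilon V_p+C\varepsilon^{-s}V_r.
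\]
In both conditions one may take \(q\geq p\), and it is enough to consider \(p\) and \(r\) in a fundamental system of seminorms.
Both properties pass to complemented subspaces: if \(T\) is a continuous projection, use the condition for \(p\circ T\) (and \(r\circ T\)) and apply \(T\) to the resulting inclusion.

\begin{lemma}\label{lem:sequence}
If \(E\) is quasinormable, or a Fr\'echet space satisfying \((\Omega)\), then so is \(\Lambda_\omega(E)\).
\end{lemma}
\begin{proof}
Let \(p\in\csn(E)\) and \(\lambda>0\), and choose \(q\geq p\) according to the hypothesis on \(E\).
Let \(\varepsilon\in(0,1]\) and let \(B\subseteq E\) be any set with \(V_q\subseteq\varepsilon V_p+B\).
Denote by \(\widetilde B\) the set of all sequences \(b\) such that
\[
b_k\in w_k^{-\lambda-1}B\ \text{ if }w_k\leq1/\varepsilon,\qquad b_k=0\ \text{ if }w_k>1/\varepsilon.
\]
These sequences are finitely supported.
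We claim that, for all \(r\in\csn(E)\) and \(\mu>0\),
\begin{equation}\label{eq:truncate}
V_{q_{\lambda+1}}\subseteq\varepsilon V_{p_\lambda}+\widetilde B
\qquad\text{and}\qquad
\sup_{b\in\widetilde B}r_\mu(b)\leq\varepsilon^{-\mu}\sup_{u\in B}r(u).
\end{equation}
The inequality is immediate.
For the inclusion, let \(c\in V_{q_{\lambda+1}}\), so that \(w_k^{\lambda+1}c_k\in V_q\) for all \(k\).
If \(w_k\leq1/\varepsilon\), choose \(b_k\in w_k^{-\lambda-1}B\) with \(w_k^{\lambda+1}p(c_k-b_k)\leq\varepsilon\).
If \(w_k>1/\varepsilon\), put \(b_k=0\); then \(w_k^\lambda p(c_k)\leq1/w_k<\varepsilon\).
Hence \(p_\lambda(c-b)\leq\varepsilon\), as claimed.

If \(E\) is quasinormable, we can take \(B\) bounded, and then \(\widetilde B\) is bounded by \eqref{eq:truncate}.
If \(E\) satisfies \((\Omega)\), then, given \(r\), we can take \(B=C\varepsilon^{-s}V_r\) with \(C\) and \(s\) independent of \(\varepsilon\).
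In this case \eqref{eq:truncate} gives
\[
V_{q_{\lambda+1}}\subseteq\varepsilon V_{p_\lambda}+C\varepsilon^{-s-\mu}V_{r_\mu}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:general}
Let \(\omega\) be a weight function or \(\log^+\), and let \(\pi\) be a representation of \(G\) on \(E\) that satisfies \ref{R}.
If \(E\) is quasinormable, or a Fr\'echet space satisfying \((\Omega)\), then so is \(E^{(\omega)}\).
\end{theorem}
\begin{proof}
By Proposition \ref{prop:retract}, \(E^{(\omega)}\) is isomorphic to the range of the continuous projection \(a\circ S\) of \(\Lambda_\omega(E)\).
Apply Lemma \ref{lem:sequence}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Lemma \ref{lem:garding} and Theorem \ref{thm:general}, taking \(\omega=\log^+\) for \(E^\infty\).
\end{proof}

\begin{remark}\label{rem:discontinuous}
In \cite[Remarks 6.2 and 6.8]{DHV}, the continuity of \(\pi\) is replaced by the assumption that \(\Pi\) extends to all of \(E\) and obeys the estimates of \cite[Lemma 4.4]{DHV}.
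Those estimates are stated for seminorms that generate the topologies of \(\Dw_L\) and \(E^{(\omega)}\), so they give \ref{R}.
Theorem \ref{thm:general} thus contains this version as well.
It is the version applied in \cite[Sections 7 and 8]{DHV} to invariant function spaces, such as those modeled on \(L^\infty(G)\).
We do not revisit these applications.
\end{remark}

\begin{remark}
The obstacle to an elementary proof of \((\Omega)\) for \(E^{(\omega)}\) pointed out in \cite[Remark 6.9]{DHV} is the lack of mollifiers with shrinking supports and polynomial bounds in \(1/\varepsilon\).
In the argument above the support \(L\) never shrinks.
The accuracy is governed by the frequency cut-off \(w_k\leq1/\varepsilon\), and the functions \(\chi_k\) in this range have such polynomial bounds automatically.
\end{remark}

\end{document}
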